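# A uniform Berry–Esseen theorem on maximum likelihood estimators for hidden geometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a $V$-geometrically ergodic Markov chain on a general state space, seen only through noisy observations with a positive conditional density. We prove that the chain conditioned on the observations is geometrically mixing, on average over the observations. In particular, the nonlinear filter forgets its initial condition exponentially fast. This requires no compactness, no bound on a transition density and no condition on the tails of the noise. We deduce that, in a smooth identifiable model with nonsingular Fisher information, the exact maximum likelihood estimator of a $d$-dimensional parameter satisfies a Berry–Esseen bound of order $n^{-1/2}$ over convex sets, uniformly in the parameter. The stochastic volatility model is covered.

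## 1. Introduction

Let $E$ and $\mathsf Y$ be standard Borel spaces, and let $\{X_n\}_{n\ge0}$ be a Markov chain on $E$ whose kernel $Q_\theta$ depends on a parameter $\theta\in\mathbb R^d$. The chain is not observed. Conditionally on it, the observations $Y_1,Y_2,\dots$ are independent, and $Y_k$ has density $g_\theta(X_{k-1},X_k,\cdot)$ with respect to a probability measure $\psi$ on $\mathsf Y$. A $\sigma$-finite reference measure can always be replaced by an equivalent probability. We write $\mathbb P_{\theta,\mu}$ for the law of the process when $X_0\sim\mu$, and
$$Z_k:=(X_{k-1},X_k,Y_k),\qquad X_a^b:=(X_a,\dots,X_b).$$
For a fixed probability measure $\nu$ on $E$, the log-likelihood is
$$\ell_n(\theta):=\ln\int\nu(dx_0)\prod_{k=1}^nQ_\theta(x_{k-1},dx_k)\,g_\theta(x_{k-1},x_k,Y_k).\tag{1}$$
Let $\widehat\theta_n$ maximize $\ell_n$ over a compact set $\Theta$. Our goal is the bound
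$$\sup_{\theta\in\Theta_0}\ \sup_{A\in\mathcal C}\Big|\mathbb P_{\theta,\mu}\big\{\sqrt n\,I(\theta)^{1/2}(\widehat\theta_n-\theta)\in A\big\}-\Gamma(A)\Big|=O\Big(\frac1{\sqrt n}\Big).\tag{BE}$$
Here $\Theta_0$ is a compact subset of the interior of $\Theta$, $\mathcal C$ is the class of convex Borel sets, $\Gamma$ is the standard normal law on $\mathbb R^d$, and $I(\theta)$ is the Fisher information per observation.

Hervé, Ledoux and Patilea [14] proved a bound of this form for scalar $M$-estimators when a $V$-geometrically ergodic chain is observed directly. Their criterion is an additive functional of the chain. The criterion (1) is not: its increments depend on the whole past through the filter, that is, the conditional law of $X_k$ given $Y_1^k$. One first has to know whether geometric ergodicity survives conditioning on the observations.

Section 2 shows that it does, as soon as $g_\theta>0$. Section 3 gives a Berry–Esseen bound for sums whose terms are nearly local functions of the process, together with their polynomial corrections. Section 4 combines the two into the following statement.

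> **(R)** *Suppose that the hidden chain is $V$-geometrically ergodic, locally uniformly in $\theta$, that $g_\theta>0$, and that the complete-data log-density is smooth in $\theta$, with derivatives having moments of all orders. If the model is identifiable and $I(\theta)$ is nonsingular, then (BE) holds.*

Two examples are treated in Section 5.

We now describe earlier work. For the filter, van Handel [24] proved stability, without a rate, for ergodic chains and positive observation densities. Exponential rates were obtained under two-sided bounds on the transition density [1], or under local bounds of this kind together with conditions on the observations [8, 20]. The last two papers work with pairs of trajectories, and so do we. Our point is that each of two conditionally independent trajectories has the law of the *unconditioned* chain, so that its recurrence can be read off $Q_\theta$ alone. We combine this with versions of Orey's small set construction and of Nummelin's splitting (see [21], Chapter 5) that depend on the observations.

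Asymptotic normality of $\widehat\theta_n$ is due to Baum and Petrie [2] for finite $E$ and $\mathsf Y$, and to Bickel, Ritov and Rydén [4] for finite $E$. It was extended in [17, 10] to transition densities bounded above and below, a condition that in practice makes $E$ compact. Fuh [11] states asymptotic normality and an Edgeworth expansion for roots of the likelihood equation on general spaces, under further conditions on the densities; see Jensen's objections [16] and the reply published with them. For $V$-geometrically ergodic chains, Douc, Moulines, Olsson and van Handel [9] proved consistency by an argument that avoids the filter. We know of no earlier proof, in the generality of (R), even of asymptotic normality. Related Berry–Esseen bounds are given in [23, 6] for nonlinear statistics of independent data and in [18, 25] for dependent data.

Throughout, $\|\cdot\|_{TV}$ is the supremum over events. The constants $C<\infty$ and $\rho\in(0,1)$ may change from line to line. In an $L^p$ estimate, they may depend on $p$.

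## 2. Geometric mixing of the conditioned chain

The parameter is fixed in Sections 2 and 3 and is dropped from the notation.

### 2.1. The result

**Assumption ($\mathcal M$).** There are a measurable function $V:E\to[1,\infty)$, a $Q$-invariant probability $\pi$, and constants $K\ge1$, $\kappa\in(0,1)$ such that

- (VG1) $\pi(V)\le K$;
- (VG2) $|Q^nf(x)-\pi(f)|\le K\kappa^nV(x)$ for all $n\ge1$, $x\in E$ and measurable $f$ with $|f|\le V$.

**Assumption ($\mathcal P$).** $0<g<\infty$ everywhere.

Let $\mathbb P^\circ$ be the law under which $X$ is stationary and the $Y_k$ are i.i.d. with law $\psi$, independently of $X$. Under ($\mathcal P$) there is a function $\omega$, tending to $0$ at infinity, such that
$$\mathbb P_\pi\{|\ln g(Z_1)|>t\}\le\omega(t),\qquad \mathbb P^\circ\{|\ln g(Z_1)|>t\}\le\omega(t).\tag{2}$$
For $0\le a\le b\le n$, let $\beta_n(a,b)$ be the total variation distance between the conditional law of $(X_0^a,X_b^n)$ given $Y_1^n$ and the product of its two marginals.

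**Theorem 1.** *Under ($\mathcal M$) and ($\mathcal P$), there are $C$ and $\rho<1$, depending only on $K,\kappa,\omega$, such that for every initial law $\nu$ and all $0\le a\le b\le n$,*
$$\mathbb E_\nu[\beta_n(a,b)]\le C\,\nu(V)\,\rho^{\,b-a}.$$

Let $\Pi_n^\mu$ be the conditional law of $X_n$ given $Y_1^n$ under $\mathbb P_\mu$, computed by Bayes' formula.

**Corollary 1.** *Under ($\mathcal M$) and ($\mathcal P$), if $\mu(V)+\nu(V)<\infty$, then*
$$\limsup_{n\to\infty}\frac1n\ln\|\Pi_n^\mu-\Pi_n^\nu\|_{TV}\le\ln\rho<0\qquad\mathbb P_\mu\text{-a.s.}$$

**Remark 1.** If ($\mathcal P$) is dropped, the filter can be unstable even for finite $E$ (see [3]). Taking $g\equiv1$ shows that a geometric rate for the chain itself is also needed.

### 2.2. Proof of Theorem 1

Put $\epsilon:=10^{-3}$ and fix an integer $m$ with $K^2\kappa^m\le\epsilon$. Given $a\ge0$, set $t_j:=a+3mj$ and
$$\zeta_j:=\big(X_{t_j-2m},\,Y_{t_j-2m+1}^{t_j},\,X_{t_j}\big),\qquad j\ge1.$$

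**Lemma 1.** *Assume ($\mathcal M$), and let $H$ be a measurable set with $\mathbb P_\pi\{\zeta_1\in H\}\le1/20$. Then*
$$\mathbb P_\nu\Big\{\sum_{j=1}^N1_H(\zeta_j)\ge N/4\Big\}\le2\nu(V)\,(0.93)^N.$$

*Proof.* Let $V_1:=1+V/(40K)$. Conditionally on the process up to time $t_{j-1}$, with $X_{t_{j-1}}=x$, the expectation of $2^{1_H(\zeta_j)}V_1(X_{t_j})$ is at most
$$1+\frac1{20}+K\kappa^mV(x)+\frac{2\,(K+K\kappa^{3m}V(x))}{40K}\le1.1\,V_1(x).$$
Moreover $\mathbb E_\nu V_1(X_a)\le2\nu(V)$. Hence $\mathbb E_\nu\big[2^{\sum_{j\le N}1_H(\zeta_j)}\big]\le2\nu(V)(1.1)^N$. Apply Markov's inequality and $1.1\cdot2^{-1/4}<0.93$. ∎

For $y\in\mathsf Y$, let $L_y(x,dx'):=g(x,x',y)Q(x,dx')$. For $y\in\mathsf Y^k$, let $L_y:=L_{y_1}\cdots L_{y_k}$. The next lemma gives a rank-one minorant of $L_y$ whose relative density is bounded below at most of the points that the process visits.

**Lemma 2.** (a) *Under ($\mathcal M$) and ($\mathcal P$), there are a measurable function $\alpha\ge0$, a finite kernel $\gamma$, a measurable function $w$ with values in $[0,1]$, and $c=c(K,\kappa,\omega)>0$ such that*
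$$w(x,y,x')L_y(x,dx')=\alpha(x,y)\,\gamma(y,dx')\qquad(x\in E,\ y\in\mathsf Y^{2m})$$
*and $\mathbb P_\pi\{w(\zeta_1)<c\}\le1/20$.*

(b) *Under ($\mathcal M$), there is a probability $\pi'$ such that $Q^{3m}(x,\cdot)\ge\pi'/8$ whenever $V(x)\le20K$.*

*Proof.* Let $s(x,x')$ be a jointly measurable density, with respect to $\pi(dx')$, of the absolutely continuous part of $Q^m(x,dx')$. For $k\ge m$, the stationary law of $(X_0,X_k)$ is within $\epsilon$ of $\pi\otimes\pi$. Thus $\pi\otimes\pi\{s<1/2\}\le2\epsilon$, and the sets
$$A_0:=\big\{x:\pi\{z:s(x,z)<\tfrac12\}\le\tfrac18\big\},\qquad B_0:=\big\{x':\pi\{z:s(z,x')<\tfrac12\}\le\tfrac18\big\}$$
have $\pi$-measure at least $1-16\epsilon$.

If $V(x)\le20K$, then $\pi\{z:s(x,z)<1/2\}\le40\epsilon$, so $x\in A_0$. Integrating over the middle point gives $Q^{2m}(x,dx')\ge\frac3{16}1_{B_0}(x')\pi(dx')$. This implies (b).

We turn to (a). On $\sigma(Z_1^{2m})$ we have $d\mathbb P_\pi/d\mathbb P^\circ=\prod_kg(Z_k)$. By (2), every event $H$ of this $\sigma$-field satisfies, for all $t>0$,
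$$\mathbb P_\pi(H)\le e^{2mt}\mathbb P^\circ(H)+2m\omega(t),\qquad\mathbb P^\circ(H)\le e^{2mt}\mathbb P_\pi(H)+2m\omega(t).\tag{3}$$
Set $R_k:=\pi\otimes\psi^{\otimes k}\otimes\pi$. For $y\in\mathsf Y^m$, let $\lambda(x,y,x')$ be a jointly measurable $\pi$-density of the absolutely continuous part of $L_y(x,dx')$. For each $x$, the $y$ with $L_y(x,E)=\infty$ form a null set. We put $\lambda$, and later $\alpha$ and $w$, equal to zero there.

For $c_1>0$, let
$$D:=\{(x,y,x'):s(x,x')\ge1/2,\ \lambda(x,y,x')<c_1\}.$$
Remove from $D$ an $R_m$-null set carrying the singular part of the $\mathbb P_\pi$-law of $(X_0,Y_1^m,X_m)$. This triple falls in the remaining set with $\mathbb P_\pi$-probability at most $c_1$, and with $\mathbb P^\circ$-probability at least $R_m(D)/2$. By (3), $R_m(D)\to0$ as $c_1\to0$, at a speed depending only on $m$ and $\omega$. Define
$$\begin{aligned}A_1&:=\{(x,y):x\in A_0,\ \pi\{z:(x,y,z)\in D\}\le1/8\},\\B_1&:=\{(y',x'):x'\in B_0,\ \pi\{z:(z,y',x')\in D\}\le1/8\},\\H_1&:=\{(X_0,Y_1^m)\in A_1,\ (Y_{m+1}^{2m},X_{2m})\in B_1\}.\end{aligned}$$
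Each of the two conditions involving $D$ fails with $\mathbb P^\circ$-probability at most $8R_m(D)$. Using (3) again, we fix $c_1$ so that $\mathbb P_\pi(H_1^c)\le33\epsilon$.

If $(x,y)\in A_1$ and $(y',x')\in B_1$, then $\lambda(x,y,z)$ and $\lambda(z,y',x')$ are both at least $c_1$ for $z$ in a set of $\pi$-measure at least $1/2$. Therefore
$$L_yL_{y'}(x,dx')\ge\frac{c_1^2}2\,1_{A_1}(x,y)\cdot1_{B_1}(y',x')\,\pi(dx').$$
The two factors on the right define $\alpha$ and $\gamma$. Let $w$ be a jointly measurable density of the right side with respect to the left side.

There is an event $H_2\in\sigma(X_0,X_{2m})$, with $\mathbb P_\pi(H_2^c)\le2\epsilon$, on which the stationary law of $(X_0,X_{2m})$ is at most $2\pi\otimes\pi$. Evaluating $w$ at $(X_0,Y_1^{2m},X_{2m})$, we get
$$\mathbb P^\circ(H_1\cap H_2\cap\{w<c\})\le2R_{2m}(H_1\cap\{w<c\})=\frac4{c_1^2}\,\mathbb E_\pi[w1_{\{w<c\}}]\le\frac{4c}{c_1^2}.$$
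By (3), this event has $\mathbb P_\pi$-probability at most $\epsilon$ when $c$ is small. Then $\mathbb P_\pi\{w<c\}\le36\epsilon\le1/20$. ∎

*Proof of Theorem 1.* Let $N:=\lfloor(b-a)/(3m)\rfloor$. Given $Y_1^n$, draw a second trajectory $X'$ from the conditional law of $X_0^n$, independently of $X$. Define $\zeta'_j$ from $(X',Y)$. Given both trajectories and the observations, mark each index $j\le N$ in the first copy with probability $w(\zeta_j)$ and in the second with probability $w(\zeta_j')$, all independently. Let $\mathcal N$ be the event that no index is marked in both copies.

Fix the observations, and integrate out the coordinates strictly between $t_j-2m$ and $t_j$, for each $j$. The law of one marked copy is proportional to a product of kernels along the time axis. The stretch from $t_j-2m$ to $t_j$ contributes $\alpha(x,y)\gamma(y,dx')$ if $j$ is marked, and $(1-w)L_y(x,dx')$ otherwise. Thus, given that $j$ is marked, the part of the copy before this stretch is independent of the part after it.

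Now condition on $j$ being the first index marked in both copies. Apart from the marks at $j$, this event involves only the two earlier parts. The two later parts are therefore i.i.d. and independent of the earlier parts, and exchanging them preserves the law. It follows that $(X_0^a,X_b^n)$ and $(X_0^a,X_b'^{\,n})$ have the same conditional law on $\mathcal N^c$. Hence
$$\beta_n(a,b)\le\mathbb P(\mathcal N\mid Y_1^n).$$

We average over the observations. Both $(X,Y)$ and $(X',Y)$ have law $\mathbb P_\nu$, so Lemma 1 applies to each with $H=\{w<c\}$. Outside an event of probability $4\nu(V)(0.93)^N$, at least $N/2$ indices satisfy $w(\zeta_j)w(\zeta'_j)\ge c^2$. Consequently
$$\mathbb P(\mathcal N)\le4\nu(V)(0.93)^N+(1-c^2)^{N/2}.\qquad∎$$

### 2.3. Two consequences

*Proof of Corollary 1.* Let $\chi:=(\mu+\nu)/2$ and $h:=d\mu/d\chi\le2$. For $0\le f\le1$,
$$(\Pi_n^\mu f-\Pi_n^\chi f)\,\mathbb E_\chi[h(X_0)\mid Y_1^n]=\mathrm{Cov}_\chi\big(h(X_0),f(X_n)\mid Y_1^n\big).$$
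Thus $\mathbb E_\mu\|\Pi_n^\mu-\Pi_n^\chi\|_{TV}\le2C\chi(V)\rho^n$. By the Borel–Cantelli lemma, $\|\Pi_n^\mu-\Pi_n^\chi\|_{TV}$ decays at the stated rate $\mathbb P_\mu$-a.s. The same holds for $\|\Pi_n^\nu-\Pi_n^\chi\|_{TV}$, $\mathbb P_\nu$-a.s.

It remains to check that a $\mathbb P_\nu$-null set $H$ of observation sequences is $\mathbb P_\mu$-null. By ($\mathcal P$), for any initial law, the law of $Y_1^\infty$ is equivalent to the product of $\psi^{\otimes k}$ and the law of $Y_{k+1}^\infty$. Let $H_k$ be the event that the section of $H$ at $Y_{k+1}^\infty$ has positive $\psi^{\otimes k}$-measure. Then $\mathbb P_\nu(H_k)=0$, and
$$\mathbb P_\mu(H)\le\mathbb P_\mu(H_k)\le\|\mu Q^k-\nu Q^k\|_{TV}\longrightarrow0.\qquad∎$$

**Corollary 2.** *Assume ($\mathcal M$), ($\mathcal P$) and $\nu(V)<\infty$. Let $B$ be a function of $(X_a^b,Y_1^n)$, and let $\mathcal G$ be generated by the $X_i$, $0\le i\le n$, with $i\le a-r$ or $i\ge b+r$. Under $\mathbb P_\nu$, for $p\ge1$,*
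$$\big\|\mathbb E[B\mid Y_1^n,\mathcal G]-\mathbb E[B\mid Y_1^n]\big\|_p\le C\rho^r\|B\|_{2p}.\tag{4}$$

*Proof.* Let $\beta'$ be the total variation distance between the two conditional laws of $X_a^b$. Apply Theorem 1 twice to separate the three pieces of the trajectory, and once more to reunite the outer two. This gives $\mathbb E\beta'\le C\rho^r$. By the Cauchy–Schwarz inequality, the square of the difference in (4) is at most
$$2\beta'\big(\mathbb E[B^2\mid Y_1^n,\mathcal G]+\mathbb E[B^2\mid Y_1^n]\big).$$
Conclude by Hölder's inequality and $\beta'\le1$. ∎

## 3. A Berry–Esseen bound for quasi-local functionals

In this section ($\mathcal M$) holds and $\nu(V)<\infty$. Norms and expectations refer to $\mathbb P_\nu$ unless stated otherwise.

By (VG2), the law of $(Z_i)_{i>r}$ is within $C\kappa^r$ of the stationary one. Likewise, the groups $(Z_i)_{i\le a}$ and $(Z_i)_{i>a+r}$ are within $C\kappa^r$ of being independent. If $B$ is a function of one group and $\mathcal G$ is generated by the other, the proof of (4) gives
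$$\|\mathbb E[B\mid\mathcal G]-\mathbb EB\|_p\le C\rho^r\|B\|_{2p}.\tag{5}$$

### 3.1. The statement

We call vector-valued functions $\xi_1,\dots,\xi_n$ of $Z_1^n$ *quasi-local* if, for all $k$ and $r\ge0$, there is a function $\xi_{k,r}$ of $(Z_i)_{|i-k|\le r,\,1\le i\le n}$ such that, for every $p\ge1$,
$$\|\xi_k\|_p\le C_p,\qquad\|\xi_k-\xi_{k,r}\|_p\le C_p\,\rho_p^{\,r}.\tag{6}$$
The constants $C_p$ and $\rho_p<1$ must not depend on $n,k,r$.

**Theorem 2.** *Let $\xi_1,\dots,\xi_n$ be quasi-local with values in $\mathbb R^d\times\mathbb R^{d'}$, and put*
$$(S,S'):=n^{-1/2}\sum_{k=1}^n(\xi_k-\mathbb E_\nu\xi_k).$$
*Assume that $|\mathrm{Cov}_\nu(S)-\mathrm{Id}|\le C_0n^{-1/2}$, and that $\|d\mu/d\nu\|_{L^s(\nu)}\le C_0$ for some $s>1$. Then, for every polynomial map $P:\mathbb R^{d+d'}\to\mathbb R^d$,*
$$\sup_{A\in\mathcal C}\big|\mathbb P_\mu\{S+n^{-1/2}P(S,S')\in A\}-\Gamma(A)\big|\le Cn^{-1/2}.$$
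*The constant depends only on $d,d',K,\kappa,\nu(V),C_0,s$, the constants in (6), and bounds on the degree and coefficients of $P$.*

The covariance of $S'$ may be singular. We reduce the theorem to a statement on independent variables $\varepsilon_0,\dots,\varepsilon_N$. For a function $W$ of these variables, put $\Delta_jW:=W-W^{(j)}$, where $W^{(j)}$ is obtained by replacing $\varepsilon_j$ with an independent copy $\varepsilon'_j$.

**Proposition 1.** *Let $S$ and $R$ be $\mathbb R^d$-valued functions of $\varepsilon_0,\dots,\varepsilon_N$, with $\mathbb ES=0$ and $|\mathrm{Cov}(S)-\mathrm{Id}|\le C_0N^{-1/2}$. Suppose that, for some $\rho_0<1$ and all $i\ne j$,*
$$\|\Delta_jS\|_{10}\le\frac{C_0}{\sqrt N},\quad\|\Delta_i\Delta_jS\|_{10}\le\frac{C_0\rho_0^{|i-j|}}{\sqrt N},\quad\|R\|_{10}\le\frac{C_0}{\sqrt N},\quad\|\Delta_jR\|_{10}\le\frac{C_0}N.$$
*Then $\sup_{A\in\mathcal C}|\mathbb P\{S+R\in A\}-\Gamma(A)|\le C(d,C_0,\rho_0)N^{-1/2}$.*

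This is a variant of the bounds obtained by Stein's method in [7, 22, 19]. The Appendix gives a proof along their lines.

### 3.2. Proof of Theorem 2

**Lemma 3.** *Let $N:=\lceil n/(3m)\rceil$. One can realize $Z_1^n$ as a function of $\varepsilon_0:=X_0$ and independent uniform variables $\varepsilon_1,\dots,\varepsilon_N$ on $[0,1]^3$, the function not depending on the law of $X_0$, so that every quasi-local sum $\Sigma=\sum_k\xi_k$ satisfies*
$$\|\Delta_j\Sigma\|_p\le C,\qquad\|\Delta_i\Delta_j\Sigma\|_p\le C\rho^{|i-j|},\qquad\|\Sigma-\mathbb E\Sigma\|_p\le C\sqrt n.\tag{7}$$

*Proof.* Take $t_j=3mj$. If $V(X_{t_{j-1}})\le20K$ and the first coordinate of $\varepsilon_j$ is at most $1/8$, use the second coordinate to draw $X_{t_j}$ from the law $\pi'$ of Lemma 2(b). Otherwise use it to draw $X_{t_j}$ from the remaining part of $Q^{3m}(X_{t_{j-1}},\cdot)$. Use the third coordinate to draw the intermediate states and the observations of the block from their conditional law given the two endpoints.

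Resample $\varepsilon_j$. The two resulting processes have the same law and agree before block $j$. Apply Lemma 1 to each of them, with $a=t_j$ and with $H$ the set where the last coordinate has $V>20K$. Except with probability $C\rho^r$, both satisfy $V\le20K$ at half or more of the times $t_{j+1},\dots,t_{j+r}$. After each such time, a fresh coin with success probability $1/8$ makes them meet, and they then agree forever. So they differ after time $t_{j+r+1}$ with probability at most $C\rho^r$.

Consequently, for $r=\lfloor|k-t_j|/2\rfloor$, the resampling changes $\xi_{k,r}$ with probability at most $C\rho^r$. By (6) and Hölder's inequality,
$$\|\Delta_j\xi_k\|_p\le C\rho^{|k-t_j|}.$$
Also $\|\Delta_i\Delta_j\xi_k\|_p\le2\min(\|\Delta_i\xi_k\|_p,\|\Delta_j\xi_k\|_p)$. Summing over $k$ gives the first two bounds. The third follows from Burkholder's inequality, since the martingale increments of $\Sigma$ are conditional expectations of the $\Delta_j\Sigma$. ∎

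*Proof of Theorem 2.* By Hölder's inequality, the bounds (7), with centering under $\mathbb P_\nu$, remain true when $\varepsilon_0$, its copy, or both have law $\mu$. In particular, replacing $\varepsilon_0\sim\mu$ by an independent variable of law $\nu$ changes $S$ by $O(n^{-1/2})$ in $L^2$. Hence $\mathbb E_\mu S$ and $\mathrm{Cov}_\mu(S)-\mathrm{Id}$ are $O(n^{-1/2})$.

Apply Proposition 1 under $\mathbb P_\mu$ to $S-\mathbb E_\mu S$ and $R:=\mathbb E_\mu S+n^{-1/2}P(S,S')$. The conditions on $R$ follow from (7) and
$$|P(x)-P(x')|\le C(1+|x|+|x'|)^{\deg P}|x-x'|.\qquad∎$$

## 4. A Berry–Esseen theorem for maximum likelihood estimators

### 4.1. The statistical model and the result

The parameter ranges over an open set $\mathcal O\subset\mathbb R^d$. The function $V$ and the law $\nu$ in (1) are fixed, with $\nu(V)<\infty$.

**Assumptions.**

- **(V0)** ($\mathcal M$) holds for each $Q_\theta$, with invariant law $\pi_\theta$ and with $K,\kappa$ uniform on compact subsets of $\mathcal O$.
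- **(V1)** $Q_\theta(x,dx')=q_\theta(x,x')\Lambda(x,dx')$ for a kernel $\Lambda$ not depending on $\theta$. The functions $q_\theta$ and $g_\theta$ are positive and of class $C^5$ in $\theta$.
- **(V2)** Put $F_k(\theta):=\ln q_\theta(X_{k-1},X_k)+\ln g_\theta(Z_k)$. For every compact $\Theta'\subset\mathcal O$, the variables $\Phi_k:=\sup_{\theta'\in\Theta'}\max_{1\le j\le5}|D^jF_k(\theta')|$ satisfy
$$\sup_{\theta\in\Theta'}\sup_{k\ge1}\mathbb E_{\theta,\nu}[\Phi_k^p]<\infty\qquad\text{for all }p\ge1.$$

Since $\Lambda(x,\cdot)$ may depend on $x$, (V1) allows forbidden transitions and singular dynamics, such as an autoregression of higher order written in vector form. We show in Lemma 4 that, under (V0)–(V2), the limit
$$I(\theta):=\lim_n n^{-1}\mathrm{Cov}_{\theta,\nu}(D\ell_n(\theta))$$
exists. The last two assumptions are the classical ones.

- **(V3)** Distinct values of $\theta$ give distinct laws of $Y_1^\infty$ under $\mathbb P_{\theta,\pi_\theta}$.
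- **(V4)** $I(\theta)$ is nonsingular for every $\theta\in\mathcal O$.

**Theorem 3.** *Assume (V0)–(V4). Let $\Theta\subset\mathcal O$ be compact, let $\Theta_0$ be a compact subset of its interior, and let $\widehat\theta_n$ be any measurable maximizer of $\ell_n$ on $\Theta$. Let the true initial law $\mu$, which may depend on $\theta$, satisfy $\sup_{\theta\in\Theta_0}\|d\mu/d\nu\|_{L^s(\nu)}<\infty$ for some $s>1$. Then there is $C$ such that, for all $n\ge1$,*
$$\sup_{\theta\in\Theta_0}\ \sup_{A\in\mathcal C}\Big|\mathbb P_{\theta,\mu}\big\{\sqrt n\,I(\theta)^{1/2}(\widehat\theta_n-\theta)\in A\big\}-\Gamma(A)\Big|\le\frac C{\sqrt n}.$$
*The same holds with $I(\theta)$ replaced by the observed information $\widehat I_n:=-n^{-1}D^2\ell_n(\widehat\theta_n)$, the statistic being defined arbitrarily when $\widehat I_n$ is not positive definite.*

The rate cannot be improved, since i.i.d. Bernoulli observations are a special case. The second assertion shows that the usual Wald confidence ellipsoids have coverage error $O(n^{-1/2})$, uniformly on $\Theta_0$.

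### 4.2. The derivatives of the log-likelihood

Assume (V0)–(V2). All estimates below are uniform for $\theta$ in compact subsets of $\mathcal O$. We use Morrey's inequality in the following form: if $u$ is $C^1$ on a closed ball $B\subset\mathbb R^d$ of radius at most $1$, and $p>d$, then
$$\sup_B|u|^p\le\frac{C(d,p)}{\mathrm{vol}(B)}\int_B\big(|u|^p+|Du|^p\big).\tag{8}$$

Let $f_\theta:=\exp\sum_{k\le n}F_k(\theta)$ be the complete-data density. Applying (8) to $f_\theta^{1/p}$ gives
$$\Big(1+\sum_k\Phi_k\Big)^5\sup_{\theta\in B}f_\theta\le\frac C{\mathrm{vol}(B)}\int_B\Big(1+\sum_k\Phi_k\Big)^{5+p}f_\theta\,d\theta.$$
The right side is integrable by (V2), and the left side dominates the first five derivatives of $f_\theta$ up to a constant. This envelope justifies all differentiations under the integral sign below. In particular, $\ell_n$ is almost surely $C^5$. Under $\mathbb P_{\theta,\nu}$, the variables $\varphi_k:=DF_k(\theta)$ and $D\ell_n(\theta)$ are centered, and
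$$\mathrm{Cov}(D\ell_n(\theta))=-\mathbb E[D^2\ell_n(\theta)]$$
is continuous in $\theta$.

We also need (2) to hold uniformly. By Scheffé's lemma, the $\mathbb P_{\theta,\nu}$-law of $Z_k$ is continuous in $\theta$ for the total variation distance. By (VG2), so is its limit as $k\to\infty$. Thus both laws of $Z_1$ in (2) are continuous in $\theta$. As $g_\theta$ is positive and continuous in $\theta$, the variables $\ln g_\theta(Z_1)$ are tight under both laws along every convergent sequence of parameters. One function $\omega$ therefore serves for a whole compact set.

Finally, the moment bounds of (V2) pass to the stationary law by truncation. We write $\overline{\mathbb E}_\theta$ for expectation under the two-sided stationary process.

**Lemma 4.** *Under $\mathbb P_{\theta,\nu}$, each $D^j\ell_n(\theta)$, $1\le j\le5$, is a sum of $n$ quasi-local terms. Moreover, for a continuous matrix function $I$,*
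$$\mathrm{Cov}_{\theta,\nu}(D\ell_n(\theta))=nI(\theta)+O(1).\tag{9}$$
*The stationary covariance of $\sum_{k=1}^n\overline{\mathbb E}_\theta[\varphi_k\mid Y_1^n]$ is also $nI(\theta)+O(1)$.*

*Proof.* As in [5], differentiate at $\theta'=\theta$ the identity
$$\ell_n(\theta')-\ell_n(\theta)=\ln\mathbb E_{\theta,\nu}\Big[\exp\sum_k\big(F_k(\theta')-F_k(\theta)\big)\Bigm|Y_1^n\Big].$$
Each entry of $D^j\ell_n(\theta)$ is then a sum of boundedly many expressions
$$\sum_{k_1,\dots,k_l}\mathrm{cum}\big(B^1_{k_1},\dots,B^l_{k_l}\mid Y_1^n\big),\qquad l\le j.$$
Here $\mathrm{cum}$ is the joint cumulant, and $B^i_k$ is a partial derivative of $F_k$ at $\theta$. Let $\xi_k$ collect the terms with $\min_ik_i=k$.

Consider a term with spread $t:=\max_ik_i-\min_ik_i>0$. Its indices split into two groups separated by a gap of at least $t/4$. The cumulant is a fixed polynomial in conditional moments. It vanishes if each moment is replaced by the product of the moments of its two groups. By (4), (V2) and Hölder's inequality, each replacement costs at most $C\rho^t$ in every $L^p$. So the cumulant has norm at most $C\rho^t$. For given $k$ there are $O((1+t)^4)$ terms of spread $t$, and hence $\|\xi_k\|_p\le C$.

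To define $\xi_{k,r}$, discard the terms of spread greater than $r/2$. In the other terms, condition each moment also on the $X_i$ with $i\le k-r-1$ or $i\ge k+r$. By (4), the total error is at most $C\rho^r$ in $L^p$. By the Markov property, $\xi_{k,r}$ depends only on $(Z_i)_{|i-k|\le r}$. This proves (6). The argument applies equally to these cumulants computed under the initial law $\pi_\theta$.

Take $j=1$, so that $\xi_k=\mathbb E[\varphi_k\mid Y_1^n]$. For $r<k\le n-r$, we can write $\xi_{k,r}=u_r(Z_{k-r}^{k+r})$, where $u_r$ depends neither on $k,n$ nor on the initial law. By (6), under the two-sided stationary law these variables converge exponentially fast in $L^p$, as $r\to\infty$, to a stationary sequence $\bar\xi_k$.

By (5) and (6), both $\mathrm{Cov}(\xi_i,\xi_k)$ and $\mathrm{Cov}(\bar\xi_i,\bar\xi_k)$ are $O(\rho^{|i-k|})$. Their difference is also $O(\rho^t)$, where $t$ is now the distance from $\{i,k\}$ to $\{0,n+1\}$. To see this, take $r=\lfloor t/2\rfloor$ and use convergence to the stationary law. The differences therefore have a bounded sum over $i,k$. This proves both covariance formulas, with
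$$I(\theta)=\sum_{k\in\mathbb Z}\mathrm{Cov}(\bar\xi_0,\bar\xi_k).$$
By (9), $I$ is a locally uniform limit of continuous functions. ∎

Call a real function $h$ of $k$ observations *admissible* if $h(Y_{a+1}^{a+k})$ is bounded in every $L^p(\mathbb P_{\theta,\nu})$, uniformly in $a$ and locally uniformly in $\theta$. Put $\eta_h(\theta):=\overline{\mathbb E}_\theta[h(Y_1^k)]$.

**Lemma 5.** *For admissible $h$, the function $\eta_h$ is $C^1$, with*
$$D\eta_h(\theta)=\sum_{j=-\infty}^k\overline{\mathbb E}_\theta[\varphi_j\,h(Y_1^k)].\tag{10}$$
*If $v\cdot D\eta_h(\theta)\ne0$ for some admissible $h$, then $v^\top I(\theta)v>0$. Conversely, if $v^\top I(\theta)v>0$, then $v\cdot D\eta_h(\theta)\neq0$ for some bounded $h$.*

*Proof.* The functions $\eta_{h,a}(\theta):=\mathbb E_{\theta,\nu}[h(Y_{a+1}^{a+k})]$ converge to $\eta_h$ and have continuous gradients $\sum_{j=1}^{a+k}\mathbb E_{\theta,\nu}[\varphi_jh(Y_{a+1}^{a+k})]$. By (5), the $j$th term is $O(\rho^{a-j})$. For fixed $a-j$, it converges locally uniformly to its stationary value as $a\to\infty$. This gives (10).

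By the Cauchy–Schwarz inequality, (5) and (9),
$$\Big|\sum_{a=0}^{n-k}v\cdot D\eta_{h,a}\Big|=\Big|\mathrm{Cov}\Big(v\cdot D\ell_n,\sum_{a=0}^{n-k}h(Y_{a+1}^{a+k})\Big)\Big|\le C\sqrt n\,\big(n\,v^\top Iv+C\big)^{1/2}.$$
Dividing by $n$ proves the first implication.

Conversely, suppose that $v\cdot D\eta_h(\theta)=0$ for all bounded $h$. By (10), $\sum_{j\le n}\overline{\mathbb E}_\theta[v\cdot\varphi_j\mid Y_1^n]=0$ for every $n$. By (5), the terms with $j\le0$ have $L^2$ norm $O(\rho^{|j|})$. The sum over $1\le j\le n$ is therefore bounded in $L^2$, and Lemma 4 gives $v^\top I(\theta)v=0$. ∎

### 4.3. Proof of Theorem 3

We may assume that $n$ is large. Fix a compact neighbourhood $\Theta'\subset\mathcal O$ of $\Theta$, and put $r_n:=\sqrt{\ln n/n}$. Call an event *likely* if its complement has $\mathbb P_{\theta,\nu}$-probability $O(n^{-s/(s-1)})$, uniformly in $\theta\in\Theta_0$. By Hölder's inequality, the complement then has $\mathbb P_{\theta,\mu}$-probability $O(1/n)$.

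We use a standard deviation bound. Let $h_k$ be functions of $Z_k^{k+k_0}$, with $k_0$ fixed, that are uniformly bounded in every $L^p$. For each $b>0$ there is $M$ such that, uniformly in $\theta\in\Theta'$,
$$\mathbb P_{\theta,\nu}\Big\{\Big|\sum_{k\le n}(h_k-\mathbb E_{\theta,\nu}h_k)\Big|>Mnr_n\Big\}=O(n^{-b}).\tag{11}$$
Indeed, truncation at $n^{1/4}$ changes probabilities and means by less than any power of $n$. Cut the sum into blocks of length $\lceil C\ln n\rceil$. For large $C$, the odd blocks are within $O(n^{-b})$ of being independent, and so are the even blocks. Their variances add up to $O(n)$ by (5). Bernstein's inequality gives (11).

**Lemma 6.** *For some $M_0$, the event $\{|\widehat\theta_n-\theta|\le M_0r_n\}$ is likely.*

*Proof.* We combine a test, as in [9], with the control of a root of the likelihood ratio used in [15].

By (V4), Lemma 5 and compactness, there is a bounded vector-valued function $h$ of finitely many observations such that $|D\eta_h(\theta)v|\ge c|v|$ on $\Theta'$, with $c>0$. Since $D\eta_h$ is continuous, $|\eta_h(\theta)-\eta_h(\theta')|\ge c|\theta-\theta'|/2$ for nearby points of $\Theta'$. The remaining pairs lie in a compact set away from the diagonal. By (V3), finitely many further coordinates separate them. After rescaling $h$, we have
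$$|\eta_h(\theta)-\eta_h(\theta')|\ge|\theta-\theta'|\qquad(\theta,\theta'\in\Theta').$$

Let $\bar h_n$ be the empirical mean of $h$ along $Y_1^n$. Its expectation under $\mathbb P_{\theta',\nu}$ is $\eta_h(\theta')+O(1/n)$. Let $\mathcal T:=\{|\bar h_n-\eta_h(\theta)|\le Mr_n\}$. Given $b$, by (11) we can choose $M\ge1$ so that
$$\mathbb P_{\theta,\nu}(\mathcal T^c)=O(n^{-b}),\qquad\mathbb P_{\theta',\nu}(\mathcal T)=O(n^{-b})\quad\text{if }\theta'\in\Theta',\ |\theta'-\theta|>2Mr_n.$$
Cover $\{\theta'\in\Theta:|\theta'-\theta|\ge4Mr_n\}$ by $O(n^{d/2})$ balls $B$ of radius $r_n$ centered in that set. Apply (8), with $p=2d$, to $\theta'\mapsto e^{(\ell_n(\theta')-\ell_n(\theta))/p}$, and change measure:
$$\mathbb E_{\theta,\nu}\Big[1_{\mathcal T}\sup_{\theta'\in B}e^{\ell_n(\theta')-\ell_n(\theta)}\Big]\le C\sup_{\theta'\in B}\mathbb E_{\theta',\nu}\big[1_{\mathcal T}(1+|D\ell_n(\theta')|^{p})\big]\le Cn^{2d-b/2}.$$
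If $\widehat\theta_n\in B$, the supremum on the left is at least $1$. Sum over the balls and take $b$ large. ∎

Lemma 4 controls the derivatives at $\theta'$ only under $\mathbb P_{\theta',\nu}$. The next lemma transfers this control to the true law.

**Lemma 7.** *Let $B$ be the closed ball with center $\theta$ and radius $M_0r_n$. The event $\{\sup_B|D^4\ell_n|\le n^{9/8}\}$ is likely.*

*Proof.* By (11), there is a likely event $\mathcal E$ on which $|\sum_k\varphi_k|\le Cnr_n$ and $\sum_k\Phi_k\le Cn$. On $\mathcal E$, Taylor's formula gives $f_{\theta'}/f_\theta\ge n^{-C_1}$ for all $\theta'\in B$, with a constant $C_1$. Thus, for $j=4,5$, $\theta'\in B$ and every $p$,
$$\mathbb E_{\theta,\nu}\big[1_{\mathcal E}|D^j\ell_n(\theta')|^p\big]\le n^{C_1}\,\mathbb E_{\theta',\nu}|D^j\ell_n(\theta')|^p\le C_p\,n^{C_1+p}.$$
By (8) and Markov's inequality, the event $\mathcal E\cap\{\sup_B|D^4\ell_n|>n^{9/8}\}$ has probability $O(n^{C_1-p/8})$. Since $C_1$ does not depend on $p$, we may take $p$ as large as needed. ∎

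*End of the proof of Theorem 3.* Write $I=I(\theta)$. By continuity and (V4), $I$ and $I^{-1}$ are bounded on $\Theta_0$. With derivatives taken at $\theta$ and expectations under $\mathbb P_{\theta,\nu}$, put
$$U:=\frac{D\ell_n}{\sqrt n},\qquad H:=\frac{D^2\ell_n-\mathbb ED^2\ell_n}{\sqrt n},\qquad J:=\frac{\mathbb ED^3\ell_n}n,\qquad u:=\sqrt n(\widehat\theta_n-\theta).$$
The tensor $J$ is deterministic and bounded. By Lemma 4 and (7), it is likely that $|H|$ and $n^{-1/2}|D^3\ell_n-nJ|$ are at most $n^{1/20}$. We work on the intersection of this event with those of Lemmas 6 and 7.

There, $|u|\le M_0\sqrt{\ln n}$ and $D\ell_n(\widehat\theta_n)=0$. Taylor's formula and (9) give
$$Iu=U+n^{-1/2}\big(Hu+\tfrac12J[u,u]\big)+O(n^{-3/4}).$$
With $u_0:=I^{-1}U$, it follows that $u-u_0=O(n^{-2/5})$. Substituting, we obtain
$$I^{1/2}u=I^{-1/2}U+n^{-1/2}I^{-1/2}\big(Hu_0+\tfrac12J[u_0,u_0]\big)+O(n^{-3/4}).\tag{12}$$
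By Lemma 4, Theorem 2 applies to the first two terms on the right, with $S=I^{-1/2}U$ and $S'=H$, and its constant is uniform in $\theta$. The remainder is absorbed by passing to the outer and inner parallel sets of $A$. These sets are convex, and their Gaussian measures differ from $\Gamma(A)$ by $O(n^{-3/4})$; see (A.1). This proves the first assertion.

On the same event,
$$\widehat I_n=I-n^{-1/2}\big(H+J[u_0,\cdot\,]\big)+O(n^{-3/4}).$$
Expand the matrix square root to first order at $I$. Then $\widehat I_n^{1/2}u$ has an expansion of the form (12), with another polynomial in $(U,H)$ with bounded coefficients and a remainder $O(n^{-1/2})$. Theorem 2 applies again. ∎

## 5. Two examples

We check (V0) with Harris' theorem in the form given in [13]. Suppose that $QV\le aV+b$ with $a<1$, and that $Q(x,\cdot)\ge c\,\nu_0$ on $\{V\le R\}$, for a probability $\nu_0$, some $c>0$ and some $R>2b/(1-a)$. Then ($\mathcal M$) holds, with constants depending only on $a,b,c,R$.

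In both examples we take $V(x)=1+x^2$. The transition density is positive and jointly continuous in $(\theta,x,x')$, so the minorization holds on every level set, locally uniformly in $\theta$. The variables $e_k,e_k'$ are independent and standard normal.

### 5.1. Stochastic volatility

Let
$$X_k=\theta_1X_{k-1}+\theta_2e_k,\qquad Y_k=\theta_3\exp(X_k/2)\,e'_k,\qquad|\theta_1|<1,\quad\theta_2,\theta_3>0,$$
and let $\nu$ be the standard normal law. We have $Q_\theta V\le\theta_1^2V+1+\theta_2^2$, so (V0) holds. Condition (V1) is clear. The derivatives of $F_k$ are bounded by polynomials in $|X_{k-1}|$, $|X_k|$ and $Y_k^2\exp(-X_k)=(\theta_3e'_k)^2$. This gives (V2).

Put $\sigma^2:=\theta_2^2/(1-\theta_1^2)$. The stationary sequence $\ln Y_k^2$ has mean $2\ln\theta_3+c_1$, variance $\sigma^2+c_2$ and lag-one covariance $\theta_1\sigma^2$, where $c_1,c_2$ are numerical constants. Thus $\theta$ is a smooth function of the means of three admissible functions. This gives (V3) and, by Lemma 5, (V4).

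On a compact parameter set, $d\pi_\theta/d\nu$ is bounded in $L^s(\nu)$ for $s$ close to $1$. Theorem 3 therefore applies to the exact maximum likelihood estimator computed from stationary data.

### 5.2. An AR(1) process with ARCH(1) errors, observed with noise

We take the example of [14] with Gaussian innovations, and hide it:
$$X_k=\theta_1X_{k-1}+\sigma_\theta(X_{k-1})e_k,\qquad\sigma_\theta^2(x):=\theta_2+\theta_3x^2,\qquad Y_k=X_k+\delta_k.$$
Here $\theta_2,\theta_3>0$, $\theta_1^2+\theta_3<1$, and $\mu=\nu$ is the point mass at $0$. The errors $\delta_k$ are i.i.d. and independent of $X$. They have a known positive density whose Fourier transform does not vanish. Cauchy errors are allowed.

We have $Q_\theta V\le(\theta_1^2+\theta_3)V+1+\theta_2$, so (V0) holds, and (V1) is clear. The ratios $x/\sigma_{\theta'}(x)$, $1/\sigma_{\theta'}(x)$ and $\sigma_\theta(x)/\sigma_{\theta'}(x)$ are bounded on compact parameter sets. Hence $\Phi_k\le C(1+e_k^2)$, and (V2) holds although the stationary law has heavy tails.

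By deconvolution, the stationary law of $(Y_1,Y_2)$ determines that of $(X_1,X_2)$, and therefore $\theta$. This is (V3).

To check (V4), suppose that $v^\top I(\theta)v=0$. Apply Lemma 5 to the real and imaginary parts of $\exp(i(t_1Y_1+t_2Y_2))$, and divide by the characteristic function of the errors. As $t_1,t_2$ are arbitrary, we get
$$v\cdot\varphi_2+\sum_{j\le1}\overline{\mathbb E}_\theta[v\cdot\varphi_j\mid X_1]=0\qquad\text{a.s.}$$
The first term equals
$$\frac{v_1X_1}{\sigma_\theta(X_1)}\,e_2+\frac{v_2+v_3X_1^2}{2\sigma_\theta^2(X_1)}\,(e_2^2-1),$$
and the sum depends only on $X_1$. Since $e_2$ is independent of $X_1$, and $X_1$ has a density, this forces $v=0$. So Theorem 3 applies.

## 6. Conclusion

Geometric ergodicity of the hidden chain and positivity of the observation density are enough for exponential mixing of the conditioned chain, and hence for exponential stability of the filter. With this fact, the uniform Berry–Esseen bound of [14] has a counterpart for the multidimensional maximum likelihood estimator of a hidden chain. Neither consistency nor any property of the filter has to be assumed.

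Some limitations remain. Theorem 3 asks for moments of all orders of the derivatives of the complete-data log-density, whereas slightly more than three suffice in the observed, scalar setting of [14]. The constants are uniform but are not intended for numerical use. Finally, Theorem 1 averages over observations generated by the model itself, so misspecified models are not covered.

## Appendix: Proof of Proposition 1

Let $G\sim\Gamma$. For $A\in\mathcal C$ and $0<t\le1$, put $h_t(x):=\mathbb P\{\sqrt{1-t}\,x+\sqrt t\,G\in A\}$. For a random vector $W$, put $\delta:=\sup_{A\in\mathcal C}|\mathbb P\{W\in A\}-\Gamma(A)|$. We use two classical facts (see [12, 22]), whose constants depend only on $d$:
$$\Gamma\{x:\mathrm{dist}(x,\partial A)\le r\}\le Cr\qquad(A\in\mathcal C,\ r>0),\tag{A.1}$$
$$\delta\le C\sup_{A\in\mathcal C}|\mathbb Eh_t(W)-\Gamma(A)|+C\sqrt t\qquad(0<t\le1/2).\tag{A.2}$$
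The set in (A.1) is a difference of two convex sets, so
$$\mathbb P\{\mathrm{dist}(W,\partial A)\le r\}\le Cr+2\delta.\tag{A.3}$$
Take $W:=S+R$. By (A.1), we may subtract $\mathbb ER$ and assume that $\mathbb EW=0$. We may also assume that $N$ is large.

**A covariance identity.** Let $b_k:=\Delta_kW$ and $a_k:=\mathbb E[b_k\mid\varepsilon_0,\dots,\varepsilon_k,\varepsilon_k']$. Exchanging $\varepsilon_k$ and $\varepsilon'_k$ changes the sign of $a_k$. Integrating $a_k$ over $\varepsilon'_k$ gives the $k$th martingale increment of $W$. Hence, for measurable $f:\mathbb R^d\to\mathbb R^d$ of at most linear growth,
$$\mathbb E[W\cdot f(W)]=\frac12\sum_k\mathbb E\big[a_k\cdot\big(f(W)-f(W-b_k)\big)\big].\tag{A.4}$$
Define
$$T_2:=\frac12\sum_ka_k\otimes b_k,\qquad T_3:=\sum_ka_k\otimes b_k\otimes b_k,\qquad T_4:=\sum_k|a_k||b_k|^2(1+N|b_k|^2).$$
We claim that
$$\|T_2-\mathrm{Id}\|_2\le\frac C{\sqrt N},\qquad\mathbb E|T_i|\le\frac C{\sqrt N},\qquad\|T_i-\mathbb ET_i\|_2\le\frac CN\quad(i=3,4).\tag{A.5}$$
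The middle bound follows from Hölder's inequality. Replacing $W$ by $S$ in the definitions changes $T_2$ by $O(N^{-1/2})$, and $T_3,T_4$ by $O(N^{-1})$, in $L^2$. It thus suffices to prove the other two bounds for $W=S$.

In that case $\mathbb ET_2=\mathrm{Cov}(S)$ by (A.4). Resampling the pair $(\varepsilon_j,\varepsilon_j')$ changes $a_k$ and $b_k$ by at most $C\rho_0^{|j-k|}N^{-1/2}$ in $L^{10}$. It therefore changes $T_2$ by $O(N^{-1})$, and $T_3,T_4$ by $O(N^{-3/2})$, in $L^2$. The Efron–Stein inequality gives (A.5).

**Interpolation.** We have $h_1\equiv\Gamma(A)$ and $2(1-t)\partial_th_t=\mathrm{tr}\,D^2h_t-x\cdot Dh_t$. By (A.4) and Taylor's formula,
$$2(1-t)\frac d{dt}\mathbb Eh_t(W)=\mathbb E\langle\mathrm{Id}-T_2,D^2h_t(W)\rangle+\frac12\int_0^1(1-u)\sum_k\mathbb E\,D^3h_t(W-ub_k)[a_k,b_k,b_k]\,du.\tag{A.6}$$
With $\mathsf H_j$ the Hermite tensor of order $j$,
$$D^jh_t(x)=\Big(\frac{1-t}t\Big)^{j/2}\mathbb E\big[1_A(\sqrt{1-t}\,x+\sqrt t\,G)\,\mathsf H_j(G)\big].$$
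Since $\mathbb E\mathsf H_2(G)=0$, we may subtract $1_A(\sqrt{1-t}\,x)$ from the indicator when $j=2$. For $t\le1/2$, (A.3) then gives
$$\|D^2h_t(W)\|_2\le C(1-t)\,t^{-1}(\sqrt t+\delta)^{1/2}.$$
This bound is trivial for $t>1/2$. Together with (A.5), it controls the first term of (A.6).

For the second term, fix the value $z$ of $G$. Let $B:=(A-\sqrt t\,z)/\sqrt{1-t}$, a convex set, and let $\tau:=\mathrm{dist}(W,\partial B)$. Then
$$|1_B(W-ub_k)-1_B(W)|\le\frac{1+N|b_k|^2}{1+N\tau^2},\qquad\mathbb E\frac1{1+N\tau^2}\le\frac C{\sqrt N}+2\delta,$$
the second bound by (A.3). Using (A.5) to replace $T_4$ and $T_3$ by their means, we obtain
$$\sum_k\mathbb E\big[1_B(W-ub_k)\,a_k\otimes b_k\otimes b_k\big]=\Gamma(B)\,\mathbb ET_3+O\big(N^{-1}+\delta N^{-1/2}\big),$$
uniformly in $z$ and $u$. Mehler's formula gives
$$\int\Gamma(B)\,\mathsf H_3(z)\,\Gamma(dz)=t^{3/2}\,\mathbb E[1_A(G)\mathsf H_3(G)]=O(t^{3/2}).$$
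Altogether,
$$\Big|\frac d{dt}\mathbb Eh_t(W)\Big|\le\frac C{\sqrt N}\Big(t^{-3/4}+\frac{\sqrt\delta}t+\frac{N^{-1/2}+\delta}{t^{3/2}}\Big).$$
Integrate from $t=M^2/N$ to $1$, where $M\ge1$ is fixed, and apply (A.2):
$$\delta\le C\Big(\frac M{\sqrt N}+\frac{\sqrt\delta\,\ln N}{\sqrt N}+\frac\delta M\Big).$$
Here $C$ does not depend on $M$. The middle term in the bracket is at most $\delta/M+M(\ln N)^2/N$. Choosing $M\ge4C$ gives $\delta=O(N^{-1/2})$. ∎
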